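\documentclass{article}

\usepackage{amsthm}
\usepackage{amsmath, amssymb}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ind}{ind}

\title{Vector bundles and regular maps on real Fermat spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $n$ be a positive multiple of $4$, let $d_0,\dots,d_n\geq 2$ be even integers and let $\Sigma := \{x_0^{d_0}+\dots+x_n^{d_n}=1\}\subset\R^{n+1}$. We prove that the regular maps $\Sigma\to S^n$ are dense among the smooth maps if and only if at most one exponent $d_i$ is divisible by $4$. The same condition decides whether all real, complex and quaternionic vector bundles over $\Sigma$ are algebraic. In particular, the approximation problem and the algebraization problem for Fermat spheres have negative answers, already for $x_0^4+\dots+x_4^4=1$. We also determine the algebraic vector bundles over all Fermat spheres of even dimension, and the degrees of regular maps to the standard sphere in dimensions $4$ and $6$.
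\end{abstract}

\tableofcontents

\section{Introduction}

The Fermat spheres
\begin{center}
$\Sigma^n_d := \{x_0^d+\dots+x_n^d=1\}\subset\R^{n+1}$,
\end{center}
where $d\geq 2$ is even, are among the simplest real algebraic models of the sphere $S^n=\Sigma^n_2$. They are a classical test case for the comparison of algebraic and topological objects in real algebraic geometry (cf. \cite{BK1}, \cite[Chapters 12 and 13]{BCR}, \cite{KK}).

Recall that a function on a real algebraic set is regular if it is a quotient of two polynomials whose denominator has no zeros on the set. A map is regular if its components are. For $\F\in\{\R,\CC,\HH\}$, we call a topological $\F$-vector bundle algebraic if it is isomorphic to the image of an idempotent matrix of $\F$-valued regular functions. We study the following problem.\\

\noindent\textbf{Question 1.} Can every smooth map $\Sigma^n_d\to S^n$ be approximated by regular maps? Is every topological $\F$-vector bundle over $\Sigma^n_d$ algebraic?\\

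For $d=2$ both answers are positive. The statement on vector bundles is due to R. Fossum and R. G. Swan (cf. \cite{F}, \cite{Sw}). The statement on maps was proven by J. Bochnak and W. Kucharz, for $n=1,2,4$ in \cite{BK1} and for all $n$ in \cite{BK3}. The case $d\equiv 2 \bmod 4$ follows from these papers, because raising the coordinates to the odd power $d/2$ is a regular homeomorphism onto $S^n$. If $d$ is divisible by $4$, this map has degree zero. In this case positive answers are known for $n=1,2$ (cf. \cite{BK1}, \cite{BCR}). To our knowledge, Question 1 has remained open in higher dimensions, even for $n=4$, where its first part is a question about quaternionic line bundles.

The usual obstruction in even dimensions is that Chern classes of algebraic bundles come from Hodge classes on a complexification (cf. \cite{BBK}, \cite{BK2}). It is effective for general hypersurfaces of large degree, which have few Hodge classes. It gives nothing for Fermat spheres: we will see that all complex vector bundles over them are algebraic.

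We answer both parts of Question 1 in the negative. In dimensions divisible by $4$ we obtain a complete criterion, which covers the more general spheres
\begin{center}
$\Sigma(d_0,\dots,d_n) := \{x_0^{d_0}+\dots+x_n^{d_n}=1\}\subset\R^{n+1}$
\end{center}
with even exponents $d_i\geq 2$ (cf. Theorem \ref{Criterion}).\\

\noindent\textbf{Theorem 2.} Let $n$ be a positive multiple of $4$ and let $\Sigma=\Sigma(d_0,\dots,d_n)$. The following are equivalent:
\begin{itemize}
\item[(i)] the regular maps are dense in $C^\infty(\Sigma,S^n)$;
\item[(ii)] there is a regular map $\Sigma\to S^n$ of odd degree;
\item[(iii)] all real, complex and quaternionic vector bundles over $\Sigma$ are algebraic;
\item[(iv)] at most one of $d_0,\dots,d_n$ is divisible by $4$.
\end{itemize}

The obstruction combines Hodge theory with complex conjugation $\sigma$. The complexification of $\Sigma$ is a tower of cyclic coverings of an affine hyperplane. Using a character of $2$-power order of the covering group, we construct an integral homology class $\theta$ which is orthogonal to all algebraic classes and satisfies
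\begin{center}
$\theta=\pm[\Sigma]+\gamma+\sigma_*\gamma$
\end{center}
for an integral class $\gamma$. Hence a $\sigma$-invariant integral algebraic class has even degree on $\Sigma$, although other algebraic classes may have degree one. The ingredients are F. Pham's join of roots of unity (cf. \cite{P}) and the Hodge theory of Fermat varieties (cf. \cite{Sh}). For the general interplay between Hodge classes and conjugation on real varieties we refer to \cite{BW}.

For Fermat spheres of even dimension, this parity condition is the only obstruction to the algebraicity of a vector bundle (cf. Theorem \ref{Bundles}).\\

\noindent\textbf{Theorem 3.} Let $n\geq 2$ be even and let $d$ be divisible by $4$. If $\F=\R$ and $n\equiv 0\bmod 8$, or if $\F=\HH$ and $n\equiv 4\bmod 8$, then an $\F$-vector bundle over $\Sigma^n_d$ is algebraic if and only if its class in $\widetilde{K}_\F(\Sigma^n_d)\cong\Z$ is even. For all other pairs $(\F,n)$ with $n$ even, every $\F$-vector bundle over $\Sigma^n_d$ is algebraic.\\

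We also determine which maps can be approximated in the first two even dimensions beyond the known case $n=2$ (cf. Corollary \ref{Degrees}).\\

\noindent\textbf{Theorem 4.} Let $d$ be divisible by $4$. A smooth map $\Sigma^4_d\to S^4$ can be approximated by regular maps if and only if its degree is even. Every smooth map $\Sigma^6_d\to S^6$ can be approximated by regular maps.\\

Our results do not classify all pairs $(n,d)$. For $d$ divisible by $4$, we do not decide the density of regular maps when $n\geq 3$ is odd, or when $n\geq 10$ and $n\equiv 2\bmod 4$. For vector bundles, the cases we leave undecided are $\F=\R$ with $n=9,17,\dots$ and $\F=\HH$ with $n=5,13,\dots$; in each of them $\widetilde{K}_\F(\Sigma^n_d)\cong\Z/2\Z$.

\section{Preliminaries}\label{Preliminaries}

This section fixes notation and states the published results that we use. Approximation always refers to the $C^\infty$ topology.

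\begin{Def}\label{Notation}
Let $n\geq 1$ and let $d_0,\dots,d_n\geq 2$ be even integers. We write
\begin{itemize}
\item $A:=\R[x_0,\dots,x_n]/(x_0^{d_0}+\dots+x_n^{d_n}-1)$ and $A_\CC:=A\otimes_\R\CC$;
\item $U\subset\CC^{n+1}$ for the smooth complex hypersurface with coordinate ring $A_\CC$;
\item $\sigma:U\to U$ for complex conjugation, whose fixed locus is $\Sigma=\Sigma(d_0,\dots,d_n)$;
\item $\Gamma:=\mu_{d_0}\times\dots\times\mu_{d_n}$, which acts on $U$ by scaling the coordinates;
\item $J:=\{x\in U \mid x_i^{d_i}\in\R_{\geq 0}\text{ for all }i\}$, so that $\Sigma\subset J\subset U$.
\end{itemize}
\end{Def}

Radial projection is a diffeomorphism $\Sigma\to S^n$. The ring $A$ is a regular domain and $\Sigma$ is Zariski dense in its spectrum. The ring of regular functions on $\Sigma$ is therefore $T^{-1}A$, where $T$ consists of the elements without zeros on $\Sigma$. Algebraic $\F$-vector bundles over $\Sigma$ are those associated with finitely generated projective modules over $T^{-1}A\otimes_\R\F$.

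The space $J$ is the join of the finite sets $\mu_{d_0},\dots,\mu_{d_n}$, with barycentric coordinates $x_i^{d_i}$ (cf. \cite{P}, \cite[\S 9]{M}). In particular, it has the homotopy type of a wedge of $n$-spheres. Its $n$-simplices $[\zeta]=[\zeta_0]\otimes\dots\otimes[\zeta_n]$ are indexed by $\zeta\in\Gamma$, and we orient them by the order of the factors. Then $g_*[\zeta]=[g\zeta]$ for $g\in\Gamma$ and $\sigma_*[\zeta]=[\bar\zeta]$. Moreover,
\begin{center}
$H_n(J,\Z)=I_0\otimes\dots\otimes I_n\subset\Z[\Gamma]$,
\end{center}
where $I_i\subset\Z[\mu_{d_i}]$ is the subgroup of elements whose coefficients sum to zero. Hence the classes
\begin{equation}\label{Basis}
e_\zeta:=([\zeta_0]-[1])\otimes\dots\otimes([\zeta_n]-[1]),\qquad \zeta_i\neq 1\text{ for all }i,
\end{equation}
form a basis of $H_n(J,\Z)$. The coefficient of $e_\zeta$ in a cycle equals the coefficient of the simplex $[\zeta]$. The subcomplex $\Sigma$ is the join of the subsets $\{\pm1\}$, so $e_{(-1,\dots,-1)}=\pm[\Sigma]$.

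The next theorem collects standard facts on algebraic vector bundles.

\begin{Thm}[{{\cite{F}, \cite{Sw}, \cite[Chapter 12 and \S 13.3]{BCR}}}]\label{Algebraic}
Let $Y$ be a compact nonsingular real algebraic set and let $\F\in\{\R,\CC,\HH\}$.
\begin{itemize}
\item[(a)] The classes of algebraic bundles form a subgroup of $\widetilde{K}_\F(Y)$, and every bundle whose class lies in this subgroup is algebraic.
\item[(b)] Every $\F$-vector bundle over $S^n$ is algebraic.
\item[(c)] A smooth map $Y\to S^4\cong\mathbb{P}^1(\HH)$ can be approximated by regular maps if and only if the pullback of the tautological $\HH$-line bundle is algebraic.
\end{itemize}
\end{Thm}

For maps into arbitrary spheres we use the following result.

\begin{Thm}[{{\cite{BK3}}}]\label{Approximation}
Let $Y$ be a compact nonsingular real algebraic set. A smooth map $Y\to S^n$ can be approximated by regular maps if and only if it is homotopic to a regular map. This is the case for every smooth map $S^n\to S^n$.
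\end{Thm}

Maps $\Sigma\to S^n$ are classified up to homotopy by their degree. So if there is a regular map $\Sigma\to S^n$ of degree $e$, then composing it with regular self-maps of $S^n$ shows that every smooth map of degree divisible by $e$ can be approximated by regular maps.

For a complex vector bundle $\xi$ over an oriented sphere of dimension $2m>0$, let $\ind(\xi)$ be the value of $\ch_m(\xi)$ on the fundamental class. We need the following consequences of Bott periodicity.

\begin{Thm}[{{\cite{ABS}, \cite{K}}}]\label{Bott}
Let $n=2m>0$.
\begin{itemize}
\item[(a)] The map $\ind$ is an isomorphism $\widetilde{K}_\CC(S^n)\to\Z$. In particular, $\ch_m$ is integral on a finite wedge of $n$-spheres.
\item[(b)] Suppose that $\F=\R$ and $n\equiv 0\bmod 8$, or that $\F=\HH$ and $n\equiv 4\bmod 8$. Then change of scalars $\widetilde{K}_\F(S^n)\to\widetilde{K}_\CC(S^n)$ is an isomorphism, and change of scalars $\widetilde{K}_\CC(S^n)\to\widetilde{K}_\F(S^n)$ has image of index $2$.
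\item[(c)] For all other pairs $(\F,n)$, change of scalars $\widetilde{K}_\CC(S^n)\to\widetilde{K}_\F(S^n)$ is surjective.
\item[(d)] Let $E_0,\dots,E_n$ be pairwise anticommuting complex matrices of size $2^m$ with $E_i^2=1$. The image of the idempotent $\frac12(1+\sum_i z_iE_i)$, $z\in S^n$, generates $\widetilde{K}_\CC(S^n)$.
\end{itemize}
\end{Thm}

Finally, we recall the Hodge types of the eigenspaces of a Fermat variety.

\begin{Thm}[{{\cite{Sh}, \cite[\S 7]{D}}}]\label{Fermat}
Let $X=\{y_0^D+\dots+y_n^D=y_{n+1}^D\}\subset\mathbb{P}^{n+1}_\CC$, and let $\mu_D^{n+1}$ act on $X$ by scaling $y_0,\dots,y_n$. Let $a_0,\dots,a_n$ be integers with $0<a_i<D$ and put $\lambda:=(a_0+\dots+a_n)/D$. The eigenspace of $H^n(X,\CC)$ for the character $\zeta\mapsto\prod_i\zeta_i^{a_i}$ is zero if $\lambda$ is an integer. Otherwise it is a line of Hodge type $(n-\lfloor\lambda\rfloor,\lfloor\lambda\rfloor)$.
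\end{Thm}

\section{Results}\label{Results}

We keep the notation of Definition \ref{Notation} and assume throughout that $n=2m\geq 2$ is even. We first establish the parity obstruction and then construct the regular maps and algebraic bundles.

Let $q_i$ be the largest power of $2$ dividing $d_i$ and let $q:=\max_i q_i$. Consider the character
\begin{center}
$\psi:\Gamma\to\mu_q,\qquad \psi(\zeta):=\prod_{i=0}^n\zeta_i^{d_i/q_i}$,
\end{center}
and the integral $n$-chain on $J$ given by
\begin{center}
$\displaystyle\theta:=\sum_{\psi(\zeta)=1}[\zeta]-\sum_{\psi(\zeta)=-1}[\zeta]$.
\end{center}

\begin{Lem}\label{Trace}
The chain $\theta$ is a cycle, and there is $\gamma\in H_n(J,\Z)$ such that $\theta=\pm[\Sigma]+\gamma+\sigma_*\gamma$.
\end{Lem}

\begin{proof}
For $t\in(\Z/q\Z)^\times$ put
\begin{center}
$\displaystyle\theta_t:=\sum_{\zeta\in\Gamma}\psi(\zeta)^t[\zeta]=\bigotimes_{i=0}^n\Big(\sum_{\omega\in\mu_{d_i}}\omega^{td_i/q_i}[\omega]\Big)$.
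\end{center}
The exponent $td_i/q_i$ is odd and $d_i$ is even. So in each tensor factor the coefficients are the values of a non-trivial character, and they sum to zero. Hence $\theta_t\in H_n(J,\CC)$. For $\omega\in\mu_q$, the sum of $\omega^t$ over $t\in(\Z/q\Z)^\times$ equals $q\omega/2$ if $\omega=\pm1$ and vanishes otherwise. It follows that
\begin{equation}\label{Orbit}
\theta=\frac{2}{q}\sum_{t\in(\Z/q\Z)^\times}\theta_t,
\end{equation}
so $\theta$ is a cycle.

Since $\psi(\bar\zeta)=\overline{\psi(\zeta)}$, we have $\sigma_*\theta=\theta$. The involution $\sigma_*$ permutes the basis (\ref{Basis}), and the only basis element it fixes is $e_{(-1,\dots,-1)}=\pm[\Sigma]$. The coefficient of this element in $\theta$ is $\psi(-1,\dots,-1)=(-1)^{n+1}$. The other basis elements come in conjugate pairs with equal coefficients in $\theta$. We obtain $\gamma$ by keeping one term from each pair.
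\end{proof}

As $A_\CC$ is regular, every finitely generated $A_\CC$-module $N$ has a finite resolution by finitely generated projective modules. It therefore has a class in the topological $K$-theory of $U$, and a Chern character with component $\ch_m(N)\in H^n(U,\Q)$.

\begin{Lem}\label{Orthogonal}
Assume that at least two of the $d_i$ are divisible by $4$. Then $\langle\ch_m(N),\theta\rangle=0$ for every finitely generated $A_\CC$-module $N$.
\end{Lem}

\begin{proof}
By additivity we may assume that $N$ is projective. Put $\alpha:=\ch_m(N)$ and let $\alpha_\psi$ be its component in the $\psi$-eigenspace of $H^n(U,\CC)$. We first show that $\alpha_\psi=0$.

Let $D$ be the least common multiple of the $d_i$. Let $X$ be the Fermat variety of Theorem \ref{Fermat} and let $V\subset X$ be its affine part $y_{n+1}=1$. The map
\begin{center}
$\pi:V\to U,\qquad x_i=y_i^{D/d_i}$,
\end{center}
is equivariant for the corresponding surjection $\mu_D^{n+1}\to\Gamma$, and it is the quotient of $V$ by the kernel of this surjection. By transfer, $\pi^*$ is injective on complex cohomology. The character $\psi$ pulls back to the character $\chi$ of $\mu_D^{n+1}$ with exponents $a_i=D/q_i$.

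Extend the vector bundle $\pi^*N$ to a coherent sheaf on $X$, and let $\beta\in H^n(X,\Q)$ be the $m$th component of its Chern character. Then $\beta$ has Hodge type $(m,m)$ and restricts to $\pi^*\alpha$. As the group acts holomorphically, the $\chi$-component $\beta_\chi$ also has type $(m,m)$, and it restricts to $\pi^*\alpha_\psi$. Our assumption on the exponents gives
\begin{center}
$\displaystyle\lambda=\sum_{i=0}^n\frac{1}{q_i}\leq\frac{n-1}{2}+\frac14+\frac14=m$.
\end{center}
Thus either $\lambda$ is an integer or $\lfloor\lambda\rfloor<m$. In both cases Theorem \ref{Fermat} shows that the $\chi$-eigenspace contains no non-zero class of type $(m,m)$. So $\beta_\chi=0$, and hence $\alpha_\psi=0$.

We have $g_*\theta_{-1}=\psi(g)\theta_{-1}$ for $g\in\Gamma$. Consequently $\theta_{-1}$ pairs to zero with all eigenspaces of $H^n(U,\CC)$ other than that of $\psi$, and therefore $\langle\alpha,\theta_{-1}\rangle=0$. In the basis (\ref{Basis}) we have
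\begin{center}
$\displaystyle\langle\alpha,\theta_t\rangle=\sum_\zeta\psi(\zeta)^t\langle\alpha,e_\zeta\rangle$
\end{center}
with $\langle\alpha,e_\zeta\rangle\in\Q$. These numbers are conjugate under the Galois group of $\Q(\mu_q)/\Q$, so they all vanish. The lemma now follows from (\ref{Orbit}).
\end{proof}

\begin{Thm}\label{Parity}
Assume that $n$ and at least two of the $d_i$ are divisible by $4$. Let $\xi$ be either the complexification of an algebraic real vector bundle over $\Sigma$, or the complex bundle underlying an algebraic quaternionic vector bundle over $\Sigma$. Then $\ind(\xi)$ is even.
\end{Thm}

\begin{proof}
For an $A_\CC$-module $N$, let $\overline{N}$ denote its twist by the conjugation of $A_\CC$ over $A$. We claim that there is a finitely generated $A_\CC$-module $N\cong\overline{N}$ such that $T^{-1}N$ is a projective module defining $\xi$.

In the real case, write the projective $T^{-1}A$-module of the real bundle as $T^{-1}N_0$ with $N_0$ finitely generated over $A$, and take $N=N_0\otimes_\R\CC$. In the quaternionic case, choose finitely many generators of the projective module and let $N$ be their span over $A\otimes_\R\HH$. We regard $N$ as an $A_\CC$-module. Multiplication by $j\in\HH$ is then an isomorphism $N\cong\overline{N}$. This proves the claim.

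A finite projective resolution of $N$ becomes split exact after inverting $T$. Hence $\alpha:=\ch_m(N)$ restricts to $\ch_m(\xi)$ on $\Sigma$.

If a projective $A_\CC$-module $P$ defines the bundle $\eta$ over $U$, then $\overline{P}$ defines the complex conjugate of $\sigma^*\eta$. Indeed, if $P$ is given by the idempotent matrix $e(x)$, then $\overline{P}$ is given by $\overline{e(\bar x)}$. Applying this to the terms of a resolution of $N$, and using that $m$ is even, we get
\begin{center}
$\alpha=\ch_m(\overline{N})=(-1)^m\sigma^*\alpha=\sigma^*\alpha$.
\end{center}
Lemmas \ref{Trace} and \ref{Orthogonal} now give
\begin{center}
$0=\langle\alpha,\theta\rangle=\pm\ind(\xi)+2\langle\alpha,\gamma\rangle$.
\end{center}
Since $J$ has the homotopy type of a wedge of $n$-spheres, the restriction of $\alpha$ to $J$ is integral by Theorem \ref{Bott}(a). Thus $\langle\alpha,\gamma\rangle\in\Z$ and $\ind(\xi)$ is even.
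\end{proof}

We turn to the constructions. On $\Sigma$ consider the functions
\begin{center}
$a:=1-x_0\quad$ and $\quad b:=1+x_0+\dots+x_0^{d_0-1}$.
\end{center}
As $|x_0|\leq 1$ on $\Sigma$, both are non-negative. The function $a$ vanishes only at $(1,0,\dots,0)$, and $b$ vanishes only at $(-1,0,\dots,0)$. In particular,
\begin{equation}\label{ab}
a+b>0\qquad\text{and}\qquad ab=x_1^{d_1}+\dots+x_n^{d_n}\qquad\text{on }\Sigma.
\end{equation}

\begin{Lem}\label{Suspension}
Let $\varphi:\R^n\to\R^n$ be a polynomial map with $|\varphi|^2=x_1^{d_1}+\dots+x_n^{d_n}$, and let $e$ be its local degree at the origin. Then there is a regular map $\Sigma\to S^n$ of degree $\pm e$.
\end{Lem}

\begin{proof}
By (\ref{ab}), the formula $f:=(b-a,\,2\varphi)/(a+b)$ defines a regular map $\Sigma\to S^n$. The preimage of $(1,0,\dots,0)$ is the locus $a=0$, which is the single point $(1,0,\dots,0)$. Near these points the last $n$ coordinates are charts on $\Sigma$ and on $S^n$. In these charts $f$ is the product of $\varphi$ with a positive function. Hence $\deg f=\pm e$.
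\end{proof}

\begin{Thm}\label{Criterion}
If $n$ is divisible by $4$, then conditions (i)--(iv) of Theorem 2 are equivalent.
\end{Thm}

\begin{proof}
Assume (iv). After permuting the coordinates, the integers $d_1/2,\dots,d_n/2$ are odd. Then $\varphi=(x_1^{d_1/2},\dots,x_n^{d_n/2})$ is a homeomorphism of $\R^n$, and Lemma \ref{Suspension} gives a regular map $f:\Sigma\to S^n$ of degree $\pm1$. Theorem \ref{Approximation} yields (i), and (i) implies (ii). Since $f$ is a homotopy equivalence, every vector bundle over $\Sigma$ is a pullback along $f$. So (iii) follows from Theorem \ref{Algebraic}(b).

Now assume that (iv) fails. Let $\F=\R$ if $n\equiv 0\bmod 8$ and $\F=\HH$ if $n\equiv 4\bmod 8$. By Theorem \ref{Bott}(a) and (b), there is an $\F$-vector bundle $\eta$ over $S^n$ whose associated complex bundle has index $1$. For a continuous map $f:\Sigma\to S^n$, the complex bundle associated with $f^*\eta$ has index $\deg f$. If $\deg f$ is odd, Theorem \ref{Parity} shows that $f^*\eta$ is not algebraic, so (iii) fails. But $\eta$ is algebraic by Theorem \ref{Algebraic}(b), so no such $f$ is regular. Hence (ii) and (i) fail as well.
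\end{proof}

This proves Theorem 2. From now on we consider Fermat spheres, that is, $d_0=\dots=d_n=d$. We use the complex quadric
\begin{center}
$Q:=\{z\in\CC^{n+1}\mid z_0^2+\dots+z_n^2=1\}$,
\end{center}
regarded as a real algebraic set. For $s,t\in\R^{n+1}$, the point $s+it$ lies in $Q$ if and only if
\begin{equation}\label{Quadric}
|s|^2=1+|t|^2\qquad\text{and}\qquad\langle s,t\rangle=0.
\end{equation}
Thus $Q$ is diffeomorphic to the tangent bundle of $S^n$, with $S^n\subset Q$ as the zero section. The parity obstruction disappears if $S^n$ is replaced by $Q$.

\begin{Lem}\label{ToQuadric}
For all even $n,d\geq 2$, there is a regular map $g:\Sigma^n_d\to Q$ which is a homotopy equivalence.
\end{Lem}

\begin{proof}
Choose $\omega\in\CC$ with $\omega^d=-1$. It is not real, because $d$ is even. For $1\leq j\leq m$ define the complex polynomials
\begin{center}
$u_j:=x_{2j-1}-\omega x_{2j}\quad$ and $\quad v_j:=(x_{2j-1}^d+x_{2j}^d)/u_j$.
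\end{center}
By (\ref{ab}) we have $\sum_j u_jv_j=ab$ on $\Sigma^n_d$. Hence the equations
\begin{center}
$\displaystyle z_0=\frac{b-a}{a+b},\qquad z_{2j-1}+iz_{2j}=\frac{2u_j}{a+b},\qquad z_{2j-1}-iz_{2j}=\frac{2v_j}{a+b}$
\end{center}
define a regular map $g:\Sigma^n_d\to Q$.

Consider the map
\begin{center}
$p:Q\to\R\times\CC^m,\qquad p(z):=(\operatorname{Re}z_0,\ z_1+iz_2,\ \dots,\ z_{n-1}+iz_n)$.
\end{center}
If the last $m$ components of $p(z)$ vanish, then $z_0=\pm1$. So $p$ takes values in $W:=(\R\times\CC^m)\setminus\{0\}$. Its restriction to $S^n$ is the inclusion of the unit sphere, so $p:Q\to W$ is a homotopy equivalence.

The map $L(x):=(x_0,u_1,\dots,u_m)$ is a real linear isomorphism $\R^{n+1}\to\R\times\CC^m$. It therefore restricts to a homotopy equivalence $\Sigma^n_d\to W$. Let $x\in\Sigma^n_d$. If some $u_j(x)$ is non-zero, the corresponding components of $p(g(x))$ and $L(x)$ are positive multiples of each other. Otherwise $x=(\pm1,0,\dots,0)$ and $p(g(x))=L(x)$. So the linear homotopy between $p\circ g$ and $L$ stays in $W$, and $g$ is a homotopy equivalence.
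\end{proof}

\begin{Thm}\label{Bundles}
Let $n\geq 2$ be even and let $d$ be divisible by $4$. In the two cases of Theorem \ref{Bott}(b), an $\F$-vector bundle over $\Sigma^n_d$ is algebraic if and only if its class in $\widetilde{K}_\F(\Sigma^n_d)\cong\Z$ is even. In all other cases, every $\F$-vector bundle over $\Sigma^n_d$ is algebraic.
\end{Thm}

\begin{proof}
The matrix $\frac12(1+\sum_i z_iE_i)$ of Theorem \ref{Bott}(d) is idempotent on all of $Q$, and its image generates $\widetilde{K}_\CC(Q)$. Its pullback along the map of Lemma \ref{ToQuadric} is an algebraic bundle which generates $\widetilde{K}_\CC(\Sigma^n_d)$.

Change of scalars preserves algebraicity. By Theorem \ref{Algebraic}(a), every $\F$-vector bundle whose class lies in the image of $\widetilde{K}_\CC(\Sigma^n_d)\to\widetilde{K}_\F(\Sigma^n_d)$ is therefore algebraic. In the cases of Theorem \ref{Bott}(c) this image is the whole group. In the cases of Theorem \ref{Bott}(b) it is the subgroup of even classes. An odd class has an associated complex bundle of odd index, so it is not algebraic by Theorem \ref{Parity}.
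\end{proof}

This proves Theorem 3. Theorem 4 is contained in the following statement.

\begin{Cor}\label{Degrees}
Let $n=2m\geq 2$, let $d$ be divisible by $4$ and let $f:\Sigma^n_d\to S^n$ be a smooth map.
\begin{itemize}
\item[(a)] If $n=4$, then $f$ can be approximated by regular maps if and only if $\deg f$ is even.
\item[(b)] If $n=6$, then $f$ can be approximated by regular maps.
\item[(c)] If $\deg f$ is divisible by $2^m$, then $f$ can be approximated by regular maps.
\end{itemize}
\end{Cor}

\begin{proof}
(a) The tautological $\HH$-line bundle generates $\widetilde{K}_\HH(S^4)\cong\Z$, so its pullback along $f$ has class $\pm\deg f$. The claim follows from Theorems \ref{Algebraic}(c) and \ref{Bundles}.

(b) Let $\times$ be the octonionic cross product on $\R^7$. It is bilinear, $s\times t$ is orthogonal to $s$, and $|s\times t|=|s|\,|t|$ if $s$ and $t$ are orthogonal. For $s+it\in Q$, the relations (\ref{Quadric}) give
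\begin{center}
$|s+s\times t|^2=|s|^2(1+|t|^2)=|s|^4>0$.
\end{center}
Hence
\begin{center}
$\displaystyle r:Q\to S^6,\qquad r(s+it):=\frac{s+s\times t}{|s|^2}$,
\end{center}
is a regular map; it is an affine form of the classical twistor projection onto $S^6$. It restricts to the identity on $S^6$, so it is a homotopy equivalence. With $g$ as in Lemma \ref{ToQuadric}, the regular map $r\circ g$ has degree $\pm1$. We conclude by Theorem \ref{Approximation}.

(c) Write $d=4k$. The solutions of $\omega^d=-1$ form $2k$ conjugate pairs. Choose one solution from each pair, so that $k+1$ of them lie in the upper half-plane and $k-1$ in the lower half-plane. Let $h(x,y)$ be the product of the corresponding linear forms $x-\omega y$. Then $h:\R^2\to\CC$ satisfies $|h|^2=x^d+y^d$ and has local degree $\pm2$ at the origin. Lemma \ref{Suspension}, applied to
\begin{center}
$\varphi=\big(h(x_1,x_2),\dots,h(x_{n-1},x_n)\big)$,
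\end{center}
gives a regular map of degree $\pm2^m$. Theorem \ref{Approximation} completes the proof.
\end{proof}

\end{document}
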